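\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccx}{\mathcal{C}_{cx}}
\newcommand{\Ucl}{\mathcal{U}}

\begin{document}

\title{Procurement without Priors or Homogeneity:\\ Optimal Surplus Guarantees for Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What fraction of the efficient surplus can a buyer secure from a seller whose convex cost function is unknown? Bergemann, Heumann and Morris (2025) found the answer for one good and a power utility function. We remove both restrictions. If utility is concave and its scale elasticity is bounded below one, an explicit tariff that averages the utility of enlarged copies of the delivery attains the best guarantee that holds for every number of goods. It can outperform every constant share by an arbitrarily large factor. For each individual utility function, concave or not, a recursion on the space of bundles determines the exact competitive ratio and an optimal tariff. For concave utility the ratio is the best constant in a Hardy inequality whenever costs are linear or there is one good.

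\medskip
\noindent\textsc{JEL Classification:} D44, D47, D82.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A buyer who has no prior over a supplier's technology can judge a tariff by the fraction of the efficient surplus that it leaves him in the worst case. The largest such fraction is the \emph{competitive ratio}. Bergemann, Heumann and Morris (2025), henceforth BHM, determine it when there is one good, utility is $q^{\sigma}/\sigma$, and the cost function is increasing and convex. Their main theorem shows that the competitive ratio of deterministic tariffs is
\begin{equation}
B(\sigma)\triangleq\max_{z\in(0,1)}\frac{1-z}{(1-\sigma)z^{-\sigma/(1-\sigma)}+\sigma z},\label{eq:bhm}
\end{equation}
and that it is attained by paying the seller a constant share of the buyer's utility.

Most contracts cover several goods or attributes, and the elasticity of demand varies with the size and the composition of the purchase. For one good, BHM give a lower bound on the ratio under a curvature condition. Against the class of all convex costs, that condition asks that $u^{1/\sigma}$ be concave for some $\sigma<1$, which fails if marginal utility is positive and constant on some interval. They leave the max min problem with variable elasticity unsolved. This paper asks what the buyer can guarantee, and how, with a general utility function over any number of goods.

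Our first main result replaces the power function by a bound on returns to scale. Suppose that utility is concave and that its elasticity with respect to the scale of the bundle lies between $\rho\geq0$ and $\sigma<1$. No assumption is made on substitution or complementarity among the goods. We introduce a \emph{scale-averaged share mechanism}, which pays a weighted average of the utilities of enlarged copies of the delivered bundle. Its weights depend only on $\rho$ and $\sigma$. It guarantees an explicit ratio $B(\rho,\sigma)$, and no larger ratio can be guaranteed throughout this class, even by mechanisms tailored to the utility function (Theorem~\ref{thm:scale}). At $\rho=\sigma$ we recover the ratio and the mechanism of BHM.

The buyer loses little from dropping homogeneity, provided that he also drops constant shares (Proposition~\ref{prop:compare}). If the scale elasticity is only known to be at most $1/2$, our mechanism guarantees about $0.401$. The ratio for the square root utility is $0.414$, whereas the guarantee of the best constant share can fall to $0.25$. As $\sigma\to1$, the quotient $B(0,\sigma)/B(\sigma)$ tends to one and the advantage over constant shares grows without bound.

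Our second main result solves the max min problem for each utility function separately, without concavity. A recursion on the space of bundles yields both the competitive ratio and an optimal tariff (Theorem~\ref{thm:exact}). For concave utility we relate the ratio to the best constant in a Hardy inequality for the consumer surplus function. The two coincide for linear costs and any number of goods (Proposition~\ref{prop:linear}). For convex costs they coincide when there is one good, and they are always within a factor of two (Theorem~\ref{thm:hardy}). Finally, we identify exactly the concave utility functions for which the ratio is positive (Proposition~\ref{prop:positive}).

\subsection{Related Literature}

The model and the criterion are those of BHM. So is the observation that the critical cost functions vanish up to the delivered quantity and are linear beyond it; our Lemma~\ref{lem:replace} adapts it to many goods and arbitrary tariffs. BHM also prove that their optimal tariff is unique, and they solve the problem with random tariffs for power utility. We do not extend those two results. In an earlier paper, Bergemann, Heumann and Morris (2023) give a profit guarantee for a constant markup on a single good when the cost elasticity is bounded and marginal cost is convex. Rogerson (2003) and Chu and Sappington (2007) bound the performance of simple procurement contracts under parametric priors, and Guo and Shmaya (2025) study regulation under minimax regret.

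Our methods have counterparts in online allocation. Devanur and Jain (2012) use differential equations to find the best competitive ratio for each concave function of one variable. Patton (2025) treats multivariate concave objectives $f$ with diminishing returns through the auxiliary function $\frac{1}{e-1}\int_0^1e^{r}rf(x/r)\,dr$. Our tariff averages the same transform $rf(x/r)$. The weights, the hypotheses and the matching upper bound are specific to procurement. The recursion in Theorem~\ref{thm:exact} describes an online purchasing game in the spirit of the one-way trading problem of El-Yaniv, Fiat, Karp and Turpin (2001).

Hardy inequalities for general convex functions were studied by Levinson (1964). That such an inequality is necessary for a guarantee follows from the virtual cost calculation of Myerson (1981) and Baron and Myerson (1982), carried out along a curve of types. We show that it is also sufficient with multidimensional types, where Bayesian screening generally cannot be solved curve by curve (Rochet and Chon\'e (1998)).

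\section{Model}

\subsection{Payoffs}

There are $n\geq1$ goods. For $y\in\R^n$ we write $|y|=\sum_j|y_j|$, and $y^+$ is the coordinatewise positive part. Monotonicity, concavity and convexity are meant in the weak sense.

The buyer's utility $u:\R^n_+\to\R_+$ is continuous, increasing and not identically zero. It satisfies $u(0)=0$ and $u(q)/|q|\to0$ as $|q|\to\infty$. We assume concavity only where we say so.

The seller's cost belongs to the class $\Ccx$ of increasing convex functions $c:\R^n_+\to\R_+$ with $c(0)=0$ and $c(q)\to\infty$ as $|q|\to\infty$. With one good, the last requirement excludes only $c\equiv0$. Every $c\in\Ccx$ is continuous and grows at least linearly, so the efficient social surplus
\[
W(c)\triangleq\max_{x\in\R^n_+}\{u(x)-c(x)\}
\]
is finite.

\subsection{Mechanisms and Ratio Guarantees}

Only the seller knows $c$. A \emph{mechanism} is a tariff $t:\R^n_+\to\R_+$ with $t(0)=0$, together with a best response $q(c,t)\in\arg\max_q\{t(q)-c(q)\}$ for each cost function. The buyer surplus is
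\[
U(c,t)\triangleq u(q(c,t))-t(q(c,t)).
\]
The mechanism \emph{guarantees} $\beta\geq0$ if $U(c,t)\geq\beta W(c)$ for all $c\in\Ccx$. The competitive ratio $R(u)\in[0,1]$ is the supremum of the numbers that some mechanism guarantees.

Ties play no role in our results. The upper bounds hold for every selection of best responses. The tariffs that we construct are upper semicontinuous and lie below $u$, so best responses exist, and their guarantees hold at every best response.

\section{The Linear Cost Environment}\label{sec:linear}

We begin with concave utility and the smaller class of costs $c(q)=p\cdot q$, where $p\in\R^n_{++}$ is unknown. The efficient surplus is then the consumer surplus at prices $p$:
\[
S(p)\triangleq\max_{x\in\R^n_+}\{u(x)-p\cdot x\}.
\]
For $\kappa\geq0$ and a step function $\psi:(0,1]\to\R^n_{++}$ with finitely many steps, let
\[
A_\kappa\psi(s)\triangleq s^{-1-\kappa}\int_0^sr^\kappa\psi(r)\,dr.
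\]
The \emph{Hardy constant} $H_\kappa(u)$ is the largest $\beta$ such that
\begin{equation}
\int_0^1S(\psi(s))\,ds\geq\beta\int_0^1S(A_\kappa\psi(s))\,ds\qquad\text{for all such }\psi.\label{eq:hardy}
\end{equation}
Constant functions $\psi$ show that $H_\kappa(u)\leq1$. This section uses only $\kappa=0$. In that case, think of types spread uniformly along the curve $P=A_0\psi$. Then $\psi=(sP)'$ is the virtual cost, and \eqref{eq:hardy} compares virtual surplus with efficient surplus.

To turn the inequality into a tariff, we give type $p$ a rent equal to the largest shortfall of virtual surplus along any curve that starts at $p$:
\begin{equation}
\pi_{\kappa,\beta}(p)\triangleq\sup_{L,\psi}\int_1^L\big[\beta S(P(s))-S(\psi(s))\big]ds,\qquad
P(s)=s^{-1-\kappa}\Big(p+\int_1^sr^\kappa\psi(r)\,dr\Big).\label{eq:rent}
\end{equation}
The supremum is over $L\geq1$ and step functions $\psi:(1,L]\to\R^n_{++}$. The associated tariff is
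\begin{equation}
t_{\kappa,\beta}(q)\triangleq\inf_{p\in\R^n_{++}}\{\pi_{\kappa,\beta}(p)+p\cdot q\}.\label{eq:hardytariff}
\end{equation}

\begin{proposition}[Competitive Ratio with Linear Costs]\label{prop:linear}$\quad$\newline
Let $u$ be concave and let $\beta=H_0(u)$. The tariff $t_{0,\beta}$ guarantees $\beta$ against all linear costs. No mechanism guarantees more, even if it is stochastic and satisfies the incentive and participation constraints only in expectation.
\end{proposition}

Thus one-dimensional families of types determine the competitive ratio, whatever the number of goods.

\section{The Nonlinear Cost Environment}

We return to the class $\Ccx$. We first derive a restriction that every guarantee places on a tariff. We then find the best guarantee under bounded returns to scale, and finally the best guarantee for a given utility function.

\subsection{The Critical Cost Functions}

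For bundles $q,x$ and $\theta\in[0,1]$, write
\[
q_\theta\triangleq(1-\theta)q+\theta x.
\]
Since costs are convex and nonnegative,
\begin{equation}
c(q_\theta)-c(q)\leq\theta c(x).\label{eq:convex}
\end{equation}
This inequality is tight for a seller who produces $q$ for free, produces $x$ at cost $\gamma$, and can do nothing but mix the two and discard output. Her choice must satisfy her own incentive constraint and also meet the buyer's guarantee. To express this for an arbitrary tariff, let
\[
\bar t(q)\triangleq\inf_{\varepsilon>0}\ \sup\{t(y):y\leq q+\varepsilon(1,\dots,1)\}\ \geq t(q).
\]

\begin{lemma}[Replacement]\label{lem:replace}$\quad$\newline
Suppose that $t$ guarantees $\beta$. For all $q,x\in\R^n_+$ and $\gamma\geq0$ there is $\theta\in[0,1]$ such that
\begin{equation}
\bar t(q)+\theta\gamma\leq\min\big\{\bar t(q_\theta),\ u(q_\theta)-\beta(u(x)-\gamma)\big\}.\label{eq:replace}
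\end{equation}
In particular, $\bar t\leq(1-\beta)u$.
\end{lemma}

\subsection{Bounded Returns to Scale}

Fix $\sigma\in(0,1)$ and $\rho\in[0,\sigma]$. Let $\Ucl_n(\rho,\sigma)$ be the set of concave utility functions on $\R^n_+$ such that
\begin{equation}
\lambda^\rho u(q)\leq u(\lambda q)\leq\lambda^\sigma u(q)\qquad\text{for all }q\text{ and all }\lambda\geq1.\label{eq:scale}
\end{equation}
For differentiable $u$ this says that the scale elasticity $q\cdot\nabla u(q)/u(q)$ lies in $[\rho,\sigma]$. The lower bound is vacuous if $\rho=0$, and $u$ is homogeneous if $\rho=\sigma$.

To describe the guarantee, define for $y>0$
\begin{equation}
\chi(y)\triangleq\max_{m\geq0}\big\{\min(m^{1-\rho},m^{1-\sigma})-ym\big\}.\label{eq:chi}
\end{equation}
The value and a maximizer $\mu(y)$ are given by
\[
(\chi(y),\mu(y))=
\begin{cases}
\Big(\sigma\big(\frac{1-\sigma}{y}\big)^{\frac{1-\sigma}{\sigma}},\ \big(\frac{1-\sigma}{y}\big)^{\frac1\sigma}\Big), & \text{if }y\leq1-\sigma;\\[4pt]
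(1-y,\ 1), & \text{if }1-\sigma<y\leq1-\rho;\\[4pt]
\Big(\rho\big(\frac{1-\rho}{y}\big)^{\frac{1-\rho}{\rho}},\ \big(\frac{1-\rho}{y}\big)^{\frac1\rho}\Big), & \text{if }y>1-\rho.
\end{cases}
\]
If $\rho=0$, the last line is read as $(0,0)$. The function $\chi$ is nonnegative, convex and decreasing, with $\chi(0+)=\infty$, and $\chi'=-\mu$ except possibly at $y=1$. Let
\[
G_\beta(\nu)\triangleq\nu+\beta\int_0^\infty e^{-(1+\beta)s}\chi(\nu e^s)\,ds
\]
and
\begin{equation}
B(\rho,\sigma)\triangleq\max\{\beta>0:G_\beta(\nu)\geq\beta\text{ for all }\nu>0\}.\label{eq:B}
\end{equation}
This is a well-defined number in $(0,1)$. Indeed, $G_\beta(\nu)/\beta$ is continuous and decreasing in $\beta$. The condition in \eqref{eq:B} holds for small $\beta$ because $\chi(0+)=\infty$, and it fails at $\beta=1$ because $G_1(1-\sigma)\leq1-\sigma/2$.

Now set $\beta=B(\rho,\sigma)$. The function $G_\beta$ is differentiable and diverges at $0$ and at $\infty$, so it has a minimizer $\nu^*$. The first-order condition states that
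\[
w(s)\triangleq\beta e^{-\beta s}\mu(\nu^*e^s)
\]
is a probability density on $\R_+$. Write $\Omega(s)\triangleq\int_s^\infty w(r)\,dr$. The \emph{scale-averaged share mechanism} is
\begin{equation}
t^*(q)\triangleq\int_0^\infty e^{-s}\,\Omega(s)\,u\Big(\frac{e^{-\beta s}}{\Omega(s)}\,q\Big)\,ds,\label{eq:tstar}
\end{equation}
where the integrand is zero if $\Omega(s)=0$.

\begin{theorem}[Buyer Surplus Guarantee with Bounded Returns to Scale]\label{thm:scale}$\quad$\newline
For every $n$ and every $u\in\Ucl_n(\rho,\sigma)$,
\[
U(c,t^*)\geq B(\rho,\sigma)\,W(c)\qquad\text{for all }c\in\Ccx.
\]
The constant is the best possible:
\[
\inf_{n\geq1}\ \inf_{u\in\Ucl_n(\rho,\sigma)}R(u)=B(\rho,\sigma).
\]
If $\rho=\sigma$, then $R(u)=B(\sigma,\sigma)$ for every $n$ and every $u\in\Ucl_n(\sigma,\sigma)$.
\end{theorem}

To see why averaging helps, suppose that the first few units are very valuable and that marginal utility is then flat over a long range. A constant share must be high to attract supply on the flat range, and it then overpays for the first units. Under \eqref{eq:tstar}, the marginal payment at $q$ depends on marginal utility at larger bundles, so the buyer keeps more of the value of the first units. The next result measures this gain.

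\begin{proposition}[Comparison with Constant Shares]\label{prop:compare}$\quad$
\begin{enumerate}
\item If $\rho=\sigma$, then $B(\sigma,\sigma)=B(\sigma)$ and $t^*=z^*u$, where $z^*$ is the maximizer in \eqref{eq:bhm}. If $\rho<\sigma$, then $B(\rho,\sigma)<B(\sigma)$.
\item As $\sigma\to1$, both $B(0,\sigma)$ and $B(\sigma)$ equal $(1+o(1))(1-\sigma)\log\frac1{1-\sigma}$.
\item For every $\varepsilon>0$ there is $u\in\Ucl_1(0,\sigma)$ for which no tariff $zu$ with $z\in(0,1)$ guarantees more than $(1-\sigma)\sigma^{\sigma/(1-\sigma)}+\varepsilon$.
\end{enumerate}
\end{proposition}

As $\sigma\to1$, the guarantee of $t^*$ therefore exceeds the worst-case guarantee of constant shares by a factor of at least $(e-o(1))\log\frac1{1-\sigma}$. At $\sigma=1/2$, numerical evaluation of \eqref{eq:B} gives $B(0,1/2)\approx0.4007$, while $B(1/2)=\sqrt2-1$.

\subsection{General Utility Functions}

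Lemma~\ref{lem:replace} suggests the following game. The buyer holds a bundle $q$. Nature offers a bundle $x$ at a price $\gamma\geq0$. The buyer replaces a fraction $\theta$ of his holding by $x$ and pays $\theta\gamma$, with no refund for what he discards. His utility net of all payments so far must then be at least $\beta(u(x)-\gamma)$, and the game continues.

One round of this game is described by the operator
\begin{equation}
\Gamma_\beta f(q)\triangleq\inf_{x\in\R^n_+,\ \gamma\geq0}\ \max_{\theta\in[0,1]}\Big[\min\big\{f(q_\theta),\ u(q_\theta)-\beta(u(x)-\gamma)\big\}-\theta\gamma\Big],\label{eq:Gamma}
\end{equation}
which maps upper semicontinuous functions $f:\R^n_+\to[-\infty,\infty)$ to functions of the same kind. The offer $(x,\gamma)=(q,0)$ shows that $\Gamma_\beta f\leq f$. Hence the pointwise limit
\[
T_\beta\triangleq\lim_{k\to\infty}\Gamma_\beta^k\,u
\]
exists. We can read $T_\beta(q)$ as the most that the buyer can have spent on $q$ and still meet all future requirements.

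\begin{theorem}[Competitive Ratio with Arbitrary Utility]\label{thm:exact}$\quad$\newline
For every $n$ and every utility function $u$, concave or not,
\[
R(u)=\max\{\beta\in[0,1]:T_\beta(0)=0\}.
\]
The tariff $T_{R(u)}$ attains the competitive ratio, and it is pointwise the largest tariff that does so.
\end{theorem}

The recursion replaces the infinite-dimensional set of cost functions by offers in $\R^{n+1}_+$. With concave utility, the Hardy constants give a formula that involves no recursion. A seller who produces the delivered bundle $q$ for free and has marginal cost $p$ beyond it generates an efficient surplus of up to $S(p)+p\cdot q$. The parameter $\kappa$ in \eqref{eq:hardy} accounts for the additional term. Define
\[
H(u)\triangleq\max\{\beta\in[0,1]:\beta\leq H_\beta(u)\}.
\]
The maximum exists because, for each $\psi$, both sides of \eqref{eq:hardy} are continuous in $(\kappa,\beta)$.

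\begin{theorem}[Competitive Ratio with Concave Utility]\label{thm:hardy}$\quad$\newline
Let $u$ be concave. The tariff \eqref{eq:hardytariff} with $\kappa=\beta=H(u)$ guarantees $H(u)$, and
\[
H(u)\leq R(u)\leq\frac{2H(u)}{1+H(u)}.
\]
If $n=1$, then $R(u)=H(u)$ and this tariff is optimal.
\end{theorem}

Finally, some bound on returns to scale is indispensable. For concave $u$, let
\[
\delta(u)\triangleq2-\sup\{u(2q)/u(q):u(q)>0\}\in[0,1].
\]

\begin{proposition}[Existence of a Positive Guarantee]\label{prop:positive}$\quad$\newline
Let $u$ be concave. Then $R(u)>0$ if and only if $\delta(u)>0$. Moreover, $R(u)\leq2\sqrt{\delta(u)}$.
\end{proposition}

\section{Conclusion}

Prior-free procurement requires neither a single good nor a constant elasticity. With concave utility, a positive guarantee exists exactly when doubling a bundle falls uniformly short of doubling its utility. Given bounds on the scale elasticity, the best guarantee comes from sharing an average of utility across scales, and constant shares are the homogeneous case of this rule.

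Three questions remain open. First, the upper bound in Theorem~\ref{thm:scale} lets the number of goods grow. For fixed $n$ and $\rho<\sigma$, we have shown only that the worst ratio in $\Ucl_n(\rho,\sigma)$ lies between $B(\rho,\sigma)$ and $B(\sigma)$. Second, we have not determined for which concave utility functions over several goods the exact ratio of Theorem~\ref{thm:exact} equals $H(u)$. Third, our upper bounds for convex costs concern deterministic tariffs, as does the main theorem of BHM, and we have not determined the gain from randomization.

\section{Appendix: Proofs}

We start with a lemma that serves both Proposition~\ref{prop:linear} and Theorem~\ref{thm:hardy}. It uses concave duality in the form
\begin{equation}
u(q)=\inf_{p\in\R^n_{++}}\{S(p)+p\cdot q\}.\label{eq:dual}
\end{equation}
To verify \eqref{eq:dual}, recall that a continuous concave function on $\R^n_+$ is the infimum of its affine majorants. Their slopes are nonnegative because $u\geq0$, and they can be raised slightly to become strictly positive.

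\begin{lemma}[Hardy Inequalities and Incentives]\label{lem:hardy}$\quad$\newline
Let $u$ be concave and let $\kappa,\beta\geq0$.
\begin{enumerate}
\item Suppose that $\pi:\R^n_{++}\to\R_+$ and $q:\R^n_{++}\to\R^n_+$ satisfy, for all $p$ and $p'$,
\begin{align}
\pi(p')&\geq\pi(p)-(p'-p)\cdot q(p),\label{eq:ic}\\
u(q(p))-(1+\kappa)\,p\cdot q(p)-\pi(p)&\geq\beta S(p).\label{eq:sub}
\end{align}
Then $\beta\leq H_\kappa(u)$.
\item Suppose that $\beta\leq H_\kappa(u)$. Then $t_{\kappa,\beta}$ is upper semicontinuous and $0\leq t_{\kappa,\beta}\leq u$. It guarantees $\beta$ against linear costs if $\kappa=0$, and against $\Ccx$ if $\kappa=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) Fix a step function $\psi$ and let $P=A_\kappa\psi$. The curve $P$ is constant near $0$, is Lipschitz, and stays in a compact subset of $\R^n_{++}$. It satisfies $sP'=\psi-(1+\kappa)P$ almost everywhere. By \eqref{eq:ic}, $\pi$ is convex, so $s\mapsto\pi(P(s))$ is Lipschitz. At a point where this function and $P$ are both differentiable, applying \eqref{eq:ic} on either side shows that its derivative is $-q(P)\cdot P'$. Hence, by \eqref{eq:sub}, almost everywhere
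\begin{align*}
\frac{d}{ds}\big[s\,\pi(P)\big]&=\pi(P)+(1+\kappa)P\cdot q(P)-\psi\cdot q(P)\\
&\leq u(q(P))-\psi\cdot q(P)-\beta S(P)\ \leq\ S(\psi)-\beta S(P).
\end{align*}
The left side integrates over $(0,1]$ to $\pi(P(1))\geq0$, which gives \eqref{eq:hardy}.

(2.) We drop the subscripts of $\pi_{\kappa,\beta}$ and $t_{\kappa,\beta}$. The choice $L=1$ gives $\pi\geq0$. Given $\psi$ on $(1,L]$, extend it by the constant $(1+\kappa)p$ on $(0,1]$. Then $A_\kappa\psi$ equals $p$ on $(0,1]$ and equals the curve $P$ of \eqref{eq:rent} on $(1,L]$. After rescaling $s$, inequality \eqref{eq:hardy} applies on $(0,L]$. It yields
\[
\pi(p)\leq S((1+\kappa)p)-\beta S(p)\leq S(p).
\]
By \eqref{eq:dual}, $0\leq t\leq u$. As an infimum of affine functions, $t$ is upper semicontinuous.

Fix $p,\xi\in\R^n_{++}$ and $L>1$. If $\psi\equiv\xi$ on $(1,L]$, then
\[
P(s)=s^{-1-\kappa}p+b(s)\xi,\qquad\text{where }b(s)=\int_1^sr^{-2-\kappa}dr\leq\frac{s-1}{s}.
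\]
We may continue with any curve that starts at $P(L)$, with its parameter multiplied by $L$. Therefore
\[
\pi(p)\geq\int_1^L\big[\beta S(P(s))-S(\xi)\big]ds+L\,\pi(P(L)).
\]
Fix bundles $q$ and $x$, and insert $S(P(s))\geq u(x)-P(s)\cdot x$ and $\pi(P(L))\geq t(q)-P(L)\cdot q$. The terms on the right that contain $p$ add up to $-p\cdot y_L$, where
\[
y_L\triangleq L^{-\kappa}q+\Big(\beta\int_1^Ls^{-1-\kappa}ds\Big)x.
\]
Moving them to the left and taking the infimum over $p$, we obtain
\begin{equation}
t(y_L)-t(q)\geq(L-1)\big[t(q)+\beta u(x)-S(\xi)-\xi\cdot q-\beta(L-1)\,\xi\cdot x\big].\label{eq:step}
\end{equation}

Now let $q$ be a best response of a seller with cost $c$. The left side of \eqref{eq:step} is at most $c(y_L)-c(q)$. If $\kappa=0$ and $c$ is linear, this difference equals $\beta c(x)\log L$. If $\kappa=\beta$, then $y_L=q_\theta$ with $\theta=1-L^{-\beta}$, and \eqref{eq:convex} applies. In both cases the difference is at most $\beta(L-1)c(x)$. Divide by $L-1$, let $L\downarrow1$, and take the infimum over $\xi$ using \eqref{eq:dual}. This gives $u(q)-t(q)\geq\beta(u(x)-c(x))$ for every $x$.
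\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The guarantee is part 2 of Lemma~\ref{lem:hardy}. Conversely, consider a possibly stochastic mechanism that guarantees $\beta'$. Let $\pi(p)\geq0$ be the expected profit of type $p$, and let $q(p)$ be her expected bundle. Incentive compatibility gives \eqref{eq:ic}. By Jensen's inequality, expected buyer surplus is at most $u(q(p))-p\cdot q(p)-\pi(p)$. Thus \eqref{eq:sub} holds with $\kappa=0$ and $\beta'$, and $\beta'\leq H_0(u)$ by part 1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
For integers $N\geq2$ define
\[
c_N(y)\triangleq\min_{\theta\in[0,1]}\big\{\theta\gamma+N|(y-q_\theta)^+|\big\}.
\]
The minimand is jointly convex in $(y,\theta)$ and increasing in $y$. Also $c_N(0)=0$ and $c_N(y)\to\infty$ as $|y|\to\infty$, so $c_N\in\Ccx$. We have $c_N(q)=0$ and $c_N(x)\leq\gamma$, whence $W(c_N)\geq\max\{0,u(x)-\gamma\}$. Since $c_N$ is continuous and increasing, the seller's profit is at least $\bar t(q)-c_N(q)=\bar t(q)$.

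Let $y_N$ be her choice, let $\theta_N$ attain the minimum in $c_N(y_N)$, and put $d_N=|(y_N-q_{\theta_N})^+|$. The bound on her profit and the buyer's guarantee give
\begin{equation}
\bar t(q)+\theta_N\gamma+Nd_N\leq t(y_N)\leq u(y_N)-\beta W(c_N).\label{eq:N}
\end{equation}
There is a constant $K$ with $u(y)\leq K+|y|$ for all $y$. Hence $Nd_N\leq K+|q|+|x|+d_N$, and $d_N\to0$.

Pass to a subsequence along which $\theta_N\to\theta$. Then $(y_N-q_\theta)^+\to0$. It follows that $\limsup t(y_N)\leq\bar t(q_\theta)$ and $\limsup u(y_N)\leq u(q_\theta)$. Taking limits in \eqref{eq:N} proves \eqref{eq:replace}. The last assertion is the case $x=q$, $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
For $m,a\geq0$ let
\[
\phi(m,a)\triangleq\min\{m^{1-\rho}a^\rho,\ m^{1-\sigma}a^\sigma\},
\]
with $a^0=1$. This function is continuous, increasing, concave and homogeneous of degree one. By \eqref{eq:chi}, for every $y>0$,
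\begin{equation}
\phi(m,a)\leq ym+\chi(y)a,\qquad\text{with equality if }m=\mu(y)a.\label{eq:young}
\end{equation}
We first prove the upper bound and then show that $t^*$ attains it.

\medskip
\textbf{(Part I: Upper Bound)} Fix $\beta\in(B(\rho,\sigma),1)$ and choose $\nu>0$ with $G_\beta(\nu)<\beta$. For $\varepsilon\in(0,1)$ define
\[
v_i\triangleq(1-\varepsilon)^{-i},\qquad\eta\triangleq(1-\varepsilon)(1-\beta\varepsilon),\qquad J\triangleq\varepsilon\sum_{l\geq0}\eta^l\chi(\nu v_l).
\]
As $\varepsilon\to0$, dominated convergence gives $J\to\int_0^\infty e^{-(1+\beta)s}\chi(\nu e^s)\,ds$. We can therefore fix $\varepsilon$ so that
\[
\Delta\triangleq\beta-\nu-\beta J>0.
\]
Take $n>1/(\varepsilon\Delta)$ and consider the utility function
\[
u_n(q)\triangleq\max\Big\{\sum_{j=1}^nv_j\,\phi(m_j,q_j):m\in\R^n_+,\ |m|\leq1\Big\}.
\]
It is continuous, increasing and concave. It satisfies \eqref{eq:scale} because each $\phi(m_j,\cdot)$ does. Thus $u_n\in\Ucl_n(\rho,\sigma)$. For the unit vectors we have $u_n(e_j)=v_j$. By superadditivity of $\phi$, we also have $u_n(q)\leq v_n$ whenever $|q|\leq1$.

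For each integer $i\geq1$, define vectors $\psi_i,P_i\in\R^n_+$ by
\[
\psi_{ij}\triangleq v_j\,\chi(\nu v_i/v_j),\qquad P_i\triangleq\varepsilon\sum_{l\geq0}\eta^l\psi_{i+l}=\varepsilon\psi_i+\eta P_{i+1}.
\]
The coordinates $P_{ij}$ are increasing in $j$, and $P_{ii}=Jv_i$ for $i\leq n$. Applying \eqref{eq:young} to the $j$th summand with $y=\nu v_i/v_j$ gives
\begin{equation}
u_n(q)\leq\nu v_i+\psi_i\cdot q.\label{eq:tangent}
\end{equation}

Suppose that some mechanism $t$ guarantees $\beta$ for $u_n$. Starting from $q^0=0$ and $\tau_0=0$, we construct bundles $q^i$ in the convex hull of $0,e_1,\dots,e_i$ and numbers $\tau_i\leq\bar t(q^i)$, for $i=1,\dots,n$. Given $q^{i-1}$, set
\[
\gamma_i\triangleq P_i\cdot(e_i-q^{i-1}).
\]
This is nonnegative because $P_{ij}$ is increasing in $j$. Apply Lemma~\ref{lem:replace} to $(q^{i-1},e_i,\gamma_i)$ to obtain $\theta_i$, and let
\[
q^i\triangleq(1-\theta_i)q^{i-1}+\theta_ie_i,\qquad\tau_i\triangleq\tau_{i-1}+\theta_i\gamma_i.
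\]
By \eqref{eq:replace}, $\tau_i\leq\bar t(q^i)$ and $\tau_i\leq u_n(q^i)-\beta(v_i-\gamma_i)$. The definition of $\gamma_i$ and \eqref{eq:tangent} now give
\begin{align}
\tau_i-P_i\cdot q^i&=\tau_{i-1}-P_i\cdot q^{i-1},\label{eq:a}\\
\psi_i\cdot q^i-\tau_i&\geq\Delta v_i+\beta P_i\cdot q^{i-1}.\label{eq:b}
\end{align}
Let $D_i\triangleq\tau_i-(1-\beta\varepsilon)P_{i+1}\cdot q^i$, so that $D_0=0$. Adding $\varepsilon$ times \eqref{eq:b} to \eqref{eq:a}, and using $P_i-\varepsilon\psi_i=\eta P_{i+1}$, we find
\[
(1-\varepsilon)D_i\geq D_{i-1}+\varepsilon\Delta v_i.
\]
Division by $v_{i-1}$ shows that $D_i/v_i\geq D_{i-1}/v_{i-1}+\varepsilon\Delta$. Hence $D_n\geq n\varepsilon\Delta v_n>v_n$. But
\[
D_n\leq\tau_n\leq\bar t(q^n)\leq u_n(q^n)\leq v_n,
\]
a contradiction. So $R(u_n)\leq\beta$.

If $\rho=\sigma$, let $u$ be any member of the class, on any number of goods. Choose $x_0$ with $u(x_0)=1$ and set $x_j=v_j^{1/\sigma}x_0$. By H\"older's inequality and its equality case, for $a\in\R^n_+$,
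\[
u_n(a)=\Big(\sum_ja_jv_j^{1/\sigma}\Big)^\sigma=u\Big(\sum_ja_jx_j\Big).
\]
The argument above therefore applies to $u$ if we offer $x_i$ in round $i$ and record each bundle by its coefficient vector $a$. Thus $R(u)\leq\beta$.

\medskip
\textbf{(Part II: Attainment through $t^*$)} Let $\beta=B(\rho,\sigma)$ and $u\in\Ucl_n(\rho,\sigma)$. Define $\widehat u(m,y)\triangleq m\,u(y/m)$ for $m>0$, and $\widehat u(0,y)\triangleq0$. Since $u$ is concave and increasing, $\widehat u$ is superadditive. Being nonnegative, it is also increasing. Condition \eqref{eq:scale} implies $u(\lambda x)\geq\min(\lambda^\rho,\lambda^\sigma)u(x)$ for all $\lambda\geq0$, so
\begin{equation}
\widehat u(m,ax)\geq\phi(m,a)\,u(x).\label{eq:persp}
\end{equation}
In this notation,
\[
t^*(q)=\int_0^\infty e^{-s}\,\widehat u\big(\Omega(s),e^{-\beta s}q\big)\,ds,\qquad0\leq\widehat u\big(\Omega(s),e^{-\beta s}q\big)\leq u(q).
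\]
Hence $0\leq t^*\leq u$, and $t^*$ is continuous by dominated convergence.

Fix bundles $q,x$ and $h>0$, and let $\theta=1-e^{-\beta h}$. Superadditivity gives
\[
\widehat u\big(\Omega(s),e^{-\beta s}q_\theta\big)\geq\widehat u\big(\Omega(s+h),e^{-\beta(s+h)}q\big)+\widehat u\big(\Omega(s)-\Omega(s+h),\theta e^{-\beta s}x\big).
\]
Multiply by $e^{-s}$ and integrate. The first term on the right contributes
\[
e^h\int_h^\infty e^{-s}\,\widehat u\big(\Omega(s),e^{-\beta s}q\big)\,ds\geq e^ht^*(q)-(e^h-1)u(q).
\]
We bound the second term by \eqref{eq:persp} and use the homogeneity of $\phi$. This yields
\begin{equation}
\frac{t^*(q_\theta)-t^*(q)}{h}\geq-\frac{e^h-1}{h}\big(u(q)-t^*(q)\big)+I_h\,u(x),\label{eq:slope}
\end{equation}
where
\[
I_h\triangleq\int_0^\infty e^{-s}\,\phi\Big(\frac{\Omega(s)-\Omega(s+h)}{h},\ \frac\theta he^{-\beta s}\Big)ds.
\]
By Fatou's lemma, the equality case of \eqref{eq:young} at $y=\nu^*e^s$, and $\int w=1$,
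\begin{align*}
\liminf_{h\downarrow0}I_h&\geq\int_0^\infty e^{-s}\,\phi\big(w(s),\beta e^{-\beta s}\big)\,ds\\
&=\int_0^\infty\big[\nu^*w(s)+\beta e^{-(1+\beta)s}\chi(\nu^*e^s)\big]ds=G_\beta(\nu^*)\geq\beta.
\end{align*}

Let $q$ be a best response of a seller with cost $c\in\Ccx$. By \eqref{eq:convex}, the left side of \eqref{eq:slope} is at most $\theta c(x)/h\leq\beta c(x)$. Letting $h\downarrow0$, we conclude that
\[
u(q)-t^*(q)\geq\beta\big(u(x)-c(x)\big).
\]
Maximizing over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(1.) Let $\rho=\sigma$. Then $G_\beta(\nu)=\nu+a\chi(\nu)$ with $a=\beta/(\beta+1/\sigma)$, and the minimum over $\nu$ is $a^\sigma$. So $B(\sigma,\sigma)$ is the unique positive root of
\begin{equation}
\beta^{1-\sigma}(\beta+1/\sigma)^\sigma=1.\label{eq:root}
\end{equation}
The fraction in \eqref{eq:bhm} is at least $\beta$ if and only if
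\[
\sigma(\beta+1/\sigma)z+(1-\sigma)\beta z^{-\sigma/(1-\sigma)}\leq1.
\]
By the inequality of arithmetic and geometric means, the minimum of the left side over $z>0$ is the left side of \eqref{eq:root}. Therefore $B(\sigma)$ is the same root, and $z^*=1/(\beta+1/\sigma)$. Moreover $\Omega(s)=e^{-(\beta+1/\sigma)s}$, so \eqref{eq:tstar} evaluates to $u(q)/(\beta+1/\sigma)$.

Lowering $\rho$ below $\sigma$ leaves $\chi(y)$ unchanged for $y\leq1-\sigma$ and strictly lowers it for $y>1-\sigma$. At $\beta=B(\sigma)$, the minimum of $G_\beta$ then falls below $\beta$. Hence $B(\rho,\sigma)<B(\sigma)$.

(2.) Let $\rho=0$, $\varepsilon=1-\sigma$ and $L=\log(1/\varepsilon)$. Fix $a\in(0,1)$, and put $\beta=a\varepsilon L$ and $K=1/(\beta L)$. For small $\varepsilon$ we have $K\geq1$, so \eqref{eq:chi} gives $\chi(y)\geq K^\varepsilon-Ky$. Using this bound for $s\leq L$, and $\chi\geq0$ for $s>L$, we get
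\[
G_\beta(\nu)\geq\nu(1-\beta KL)+\beta K^\varepsilon\,\frac{1-e^{-L}}{1+\beta}=\beta\cdot\frac{K^\varepsilon(1-\varepsilon)}{1+\beta}.
\]
The logarithm of the last fraction is $(1-a+o(1))\varepsilon L$, which is positive for small $\varepsilon$. Thus $B(0,\sigma)\geq(1-o(1))\varepsilon L$. In particular, $B(\sigma)\geq\varepsilon$ for small $\varepsilon$, and \eqref{eq:root} gives
\[
\sigma\log(1+B(\sigma))\leq\varepsilon\log(1/B(\sigma))\leq\varepsilon L.
\]
So $B(0,\sigma)\leq B(\sigma)\leq(1+o(1))\varepsilon L$.

(3.) For $a\in(0,1)$, let $g=1-\sigma+\sigma a$ and
\[
u(q)=\begin{cases}
g\,(q/a)^\sigma,&\text{if }q\leq a;\\
1-\sigma+\sigma q,&\text{if }a\leq q\leq1;\\
q^\sigma,&\text{if }q\geq1.
\end{cases}
\]
This function is concave, has elasticity at most $\sigma$, and satisfies $u(q)\geq q^\sigma$. Given $z\in(0,1)$, take $c(q)=p(q-a)^+$ with $p>z\sigma$. The unique best response to $zu$ is $a$, so the buyer obtains $(1-z)g$. Meanwhile
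\[
W(c)\geq\max_q\{q^\sigma-pq\}=(1-\sigma)(\sigma/p)^{\sigma/(1-\sigma)}.
\]
Letting $p\downarrow z\sigma$, we see that the guarantee is at most
\[
\frac{g}{1-\sigma}\,(1-z)z^{\sigma/(1-\sigma)}\leq g\,\sigma^{\sigma/(1-\sigma)}.
\]
The claim follows because $g\to1-\sigma$ as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $f_k=\Gamma_\beta^ku$. Upper semicontinuity is preserved by maximizing over a compact set and by taking infima. By induction, $f_k(q)$ is jointly upper semicontinuous in $(\beta,q)$, increasing in $q$, and at most $u(q)$. The limit $T_\beta=\inf_kf_k$ has the same properties.

\medskip
\textbf{(Part I: Necessity)} Suppose that $t$ guarantees $\beta$. By Lemma~\ref{lem:replace}, $\bar t\leq u=f_0$. By \eqref{eq:replace}, $\bar t\leq f_k$ implies $\bar t\leq f_{k+1}$. Hence $t\leq T_\beta\leq u$, and in particular $T_\beta(0)=0$.

\medskip
\textbf{(Part II: Sufficiency)} Suppose that $T_\beta(0)=0$. Then $0\leq T_\beta\leq u$, so $T_\beta$ is a tariff under which best responses exist. Let $q$ be a best response for $c\in\Ccx$. Fix a bundle $x$ and a number $\gamma>c(x)$. The sets
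\[
\Theta_k\triangleq\Big\{\theta\in[0,1]:T_\beta(q)+\theta\gamma\leq\min\big\{f_k(q_\theta),\ u(q_\theta)-\beta(u(x)-\gamma)\big\}\Big\}
\]
are compact and nested. They are nonempty because $T_\beta(q)\leq f_{k+1}(q)$. Let $\theta$ belong to all of them.

If $\theta>0$, then by \eqref{eq:convex}
\[
T_\beta(q_\theta)-T_\beta(q)\geq\theta\gamma>\theta c(x)\geq c(q_\theta)-c(q),
\]
which contradicts the optimality of $q$. So $\theta=0$, and therefore $u(q)-T_\beta(q)\geq\beta(u(x)-\gamma)$. Letting $\gamma\downarrow c(x)$ and maximizing over $x$ shows that $T_\beta$ guarantees $\beta$.

\medskip
The attainable guarantees thus form the set $\{\beta\in[0,1]:T_\beta(0)\geq0\}$. This set contains $0$, because the zero tariff guarantees $0$. It is closed by upper semicontinuity, so its maximum is $R(u)$. Part II shows that $T_{R(u)}$ is optimal, and Part I shows that it lies above every optimal tariff.
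\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
The guarantee of $H(u)$ is part 2 of Lemma~\ref{lem:hardy}. For the upper bounds we may assume that $\beta=R(u)>0$. Let $t=T_\beta$, whose guarantee holds at every best response. For $p\in\R^n_{++}$, let $q(p)$ maximize $t(q)-p\cdot q$, and let $\pi(p)\geq0$ be the maximum. These functions satisfy \eqref{eq:ic}.

Consider the cost function $c_p(y)=(p\cdot y-p\cdot q(p))^+$, which lies in $\Ccx$. For every $y$,
\[
t(y)-c_p(y)\leq\pi(p)+p\cdot q(p)=t(q(p)),
\]
so $q(p)$ is also a best response for $c_p$. Hence
\begin{equation}
V(p)\triangleq u(q(p))-p\cdot q(p)-\pi(p)\geq\beta W(c_p).\label{eq:V}
\end{equation}

We have $W(c_p)\geq\max\{S(p),u(q(p))\}$. It follows that $S(p)\leq V(p)/\beta$ and
\[
p\cdot q(p)\leq u(q(p))-V(p)\leq\frac{1-\beta}{\beta}V(p).
\]
Adding these bounds gives $V(p)\geq\beta'(S(p)+p\cdot q(p))$ with $\beta'=\beta/(2-\beta)$. This is \eqref{eq:sub} with both parameters equal to $\beta'$. By part 1 of Lemma~\ref{lem:hardy}, $\beta'\leq H(u)$, which rearranges to $\beta\leq2H(u)/(1+H(u))$.

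Now let $n=1$, and let $x(p)$ maximize $u(x)-px$. Both $q(p)$ and $x(p)$ are decreasing in $p$, and so is $\widehat q(p)\triangleq\min\{q(p),x(p)\}$. By \eqref{eq:ic}, $\pi(p)-\pi(p')=\int_p^{p'}q(r)\,dr$. Since $\pi\geq0$,
\[
\widehat\pi(p)\triangleq\int_p^\infty\widehat q(r)\,dr\leq\pi(p).
\]
The pair $(\widehat\pi,\widehat q)$ satisfies \eqref{eq:ic}. Omitting the argument $p$, we have $u(\widehat q)-p\widehat q\geq u(q)-pq$, because $\widehat q$ equals either $q$ or the maximizer $x$. Also
\[
W(c_p)\geq u(x)-p(x-q)^+=S(p)+p\widehat q.
\]
Together with \eqref{eq:V}, these inequalities give
\[
u(\widehat q)-p\widehat q-\widehat\pi\geq\beta\big(S(p)+p\widehat q\big).
\]
This is \eqref{eq:sub} with $\kappa=\beta$, and therefore $\beta\leq H(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Suppose that $\delta(u)>0$. Then $u(2y)\leq(2-\delta(u))u(y)$ for all $y$; where $u(y)=0$, this follows from concavity. Iterating, we find a power of two $\lambda$ such that $u(\lambda y)\leq\lambda u(y)/2$ for all $y$. Let $q$ be a best response to the tariff $u/2$. For every $x$, the buyer surplus satisfies
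\[
\frac{u(q)}2\geq\frac{u(q)}2-c(q)\geq\frac{u(x/\lambda)}2-c(x/\lambda)\geq\frac{u(x)-c(x)}{\lambda}.
\]
Thus $R(u)\geq1/\lambda>0$.

For the upper bound, suppose that $t$ guarantees some $\beta>2\sqrt{\delta(u)}$. Choose $d$ with $\delta(u)<d<\beta^2/4$, and choose $x$ with $u(2x)\geq(2-d)u(x)>0$. Rescale money so that $u(x)=1$. Concavity gives, for $\theta\in[0,1]$,
\[
u(\theta x)\leq1-(1-\theta)(1-d)\leq\theta+d.
\]
Apply Lemma~\ref{lem:replace} with $q=0$ and $\gamma=1-2d/\beta>0$. It yields $\theta$ such that
\[
\theta\gamma\leq\theta+d-2d\qquad\text{and}\qquad\theta\gamma\leq\bar t(\theta x)\leq(1-\beta)(\theta+d).
\]
The first inequality gives $\theta\geq\beta/2$, and the second gives $\theta(\beta-2d/\beta)\leq d$. Together they imply $\beta^2\leq4d$, a contradiction.
\end{proof}

\end{document}
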